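\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[prop]{Problem}

\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\TT{{\mathbf T}}
\def\LL{{\mathbf L}}
\def\DD{{\mathbf D}}
\def\eps{\varepsilon}
\def\Burn{\mathrm{Burn}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Burnside groups for logarithmic forms and cycle modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct residue and specialization maps for birational types of varieties equipped with a logarithmic form of any degree, a class in Milnor $K$-theory, or a class in a cycle module, solving a problem of Chambert-Loir, Kontsevich, and Tschinkel.
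\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X$ be a smooth projective variety of dimension $n$ over a field $k$ of characteristic zero. One often needs to compare such varieties by birational maps that preserve an additional structure, such as a differential form or a Brauer class (see, e.g., \cite{LZ}, \cite{HR}). For volume forms, a framework was set up by Chambert-Loir, Kontsevich, and Tschinkel \cite{CKT}. Their {\em Burnside group} is freely generated by the birational types of pairs $(X,\omega)$, where $\omega$ is an $n$-form with logarithmic poles. It comes with
\begin{itemize}
\item a residue $\partial$, satisfying $\partial\circ\partial=0$ and a twisted Leibniz rule,
\item a specialization homomorphism, and
\item an additive invariant of birational maps.
\end{itemize}
The residue is computed on a model where the polar divisor has simple normal crossings:
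\begin{equation}
\label{eqn:intro}
\partial[X,\omega]=\sum_Z(-1)^{r-1}\,\TT^{r-1}[Z,\res_Z\omega],\qquad r=\operatorname{codim}Z.
\end{equation}
Here $Z$ runs over the strata of the divisor, and $\TT$ is the product with $(\bP^1,dt/t)$.

The introduction of \cite{CKT} ends with the problem of building such theories for logarithmic forms of smaller degree, for Milnor $K$-theory, and for the cycle modules of Rost \cite{Rost}. The authors report that their first attempts did not succeed. One difficulty is that \eqref{eqn:intro} then depends on the model, already for $1$-forms on surfaces.

We solve this problem in all three cases. Let $M$ stand for logarithmic forms or for a cycle module, and let
$$
\cB_{n,q}(k,M)
$$
be the free abelian group on pairs $(K,\alpha)$, where $K/k$ is a function field of dimension $n$ and $\alpha\in M_q(K)$. Let $\Burn_{n,q}(k,M)$ be its quotient by the relations
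\begin{equation}
\label{eqn:introrel}
[K,0]=0,\qquad [K(t),\gamma+\{t\}\beta]=[K(t),\{t\}\beta],
\end{equation}
for $\beta,\gamma\in M(K)$. For volume forms, the second relation is empty. Our principal result, Theorem~\ref{thm:main}, says that \eqref{eqn:intro} defines a complex
$$
\cdots\stackrel{\partial}{\longrightarrow}\Burn_{n,q}(k,M)\stackrel{\partial}{\longrightarrow}\Burn_{n-1,q-1}(k,M)\stackrel{\partial}{\longrightarrow}\cdots,
$$
and that the relations are {\em optimal}: the sum \eqref{eqn:intro} is independent of the model in a quotient of $\cB$ if and only if \eqref{eqn:introrel} holds in that quotient. The terms $\gamma$ are retained by a duality involution which lifts $1-\TT\partial$ (Theorem~\ref{thm:dual}).

Specialization requires no relations. For a smooth curve $C$ with a rational point, Theorem~\ref{thm:spec} gives a homomorphism
$$
\rho:\cB_{n,q}(k(C),M)\to\cB_{n,q}(k,M).
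$$
Hence birational equivalence of pairs is preserved under good reduction. This was known for varieties \cite{KT} (see also \cite{NS}, \cite{NO}), actions of finite groups \cite{BnG}, Deligne--Mumford stacks \cite{KT-stacks}, and volume forms \cite{CKT}. Our construction follows the pattern of these papers. It also sharpens the theorem of \cite{KT} itself: in smooth projective families, the limit of a birational map, which need not be dominant, is always $R$-equivalent to a birational map (Theorem~\ref{thm:limit}).

\section{Initial classes}
\label{sect:init}

\subsection*{Coefficients}
Varieties are integral, and a {\em function field} is a finitely generated extension of $k$. Throughout, $M=\bigoplus_qM_q$ is one of the following functors on function fields.
\begin{itemize}
\item A cycle module over $k$ \cite[Definition 2.1]{Rost}, e.g., Milnor $K$-theory, or Galois cohomology $H^q(K,\mu_m^{\otimes(q+i)})$ for fixed $m$ and $i$. We write $\{u\}$ for multiplication by the symbol of $u\in K^\times$.
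\item Logarithmic forms: $M_q(K)\subseteq\Omega^q_{K/k}$ consists of the forms which, for every divisorial valuation $v$, lie in the $\cO_v$-span of the products $\dlog g_1\wedge\cdots\wedge\dlog g_q$, with $g_i\in K^\times$. We put $\{u\}\alpha:=\dlog u\wedge\alpha$.
\end{itemize}
For a smooth variety $U$, let $M(U)\subseteq M(k(U))$ be the subgroup of classes with zero residue along all prime divisors of $U$. Every class belongs to $M(U)$ for some $U$. For forms, one has
$$
M_q(U)=H^0(X,\Omega^q_X(\log D)),
$$
for any smooth compactification $X$ of $U$ with normal crossing boundary $D$. We will use the following facts; see \cite[Sections 1--3 and 12]{Rost}, respectively, \cite[Section 3]{Del} and \cite[Sections 2 and 4]{CKT}.
\begin{itemize}
\item[{\bf (M1)}] $M(U)$ is contravariant for all morphisms of smooth varieties. For a unit $u$ on $U$, the operator $\{u\}$ preserves $M(U)$ and commutes with pullbacks. One has $\{uv\}=\{u\}+\{v\}$ and $\{u\}\{-u\}=0$.
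\item[{\bf (M2)}] For a smooth divisor $Z\subset U$, there is an exact sequence
$$
0\to M(U)\to M(U\setminus Z)\stackrel{\res_Z}{\longrightarrow}M(Z),
$$
compatible with \'etale pullback. If $t$ is an equation of $Z$, $u$ is a unit on $U$, $\alpha\in M(U)$, and $\beta\in M(U\setminus Z)$, then
$$
\res_Z(\{t\}\alpha)=\alpha|_Z,\qquad\res_Z(\{u\}\beta)=-\{u|_Z\}\res_Z\beta.
$$
\end{itemize}
It follows that
\begin{equation}
\label{eqn:sym}
\{u\}\{v\}=-\{v\}\{u\},\qquad\{u\}\{u\}=\{u\}\{-1\}.
\end{equation}
By direct limits, we extend $M$ to localizations and henselizations of smooth $k$-algebras.

\subsection*{Normal tori}
An {\em snc pair} $(X,D)$ is a smooth variety with a reduced simple normal crossing divisor. A {\em morphism} $f:(X',D')\to(X,D)$ is a morphism of varieties with $f^{-1}(D)\subseteq D'$.

Let $x\in X$ be a point, not necessarily closed, with residue field $\kappa(x)$ and henselian local ring $\cO$. Let $t_1,\ldots,t_r$ be local equations of the components of $D$ through $x$, and put $r(x):=r$. The {\em normal torus} at $x$ is
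$$
N_x:=\Spec\bigoplus_{a\in\bZ^r}(t^a\cO)\otimes_{\cO}\kappa(x)=\Spec\kappa(x)[t_1^{\pm1},\ldots,t_r^{\pm1}].
$$
Every unit $g$ of $\cO^\circ:=\cO[1/t_1\cdots t_r]$ has the form $ut^a$, with $u\in\cO^\times$, and defines a unit $\bar g:=u(x)t^a$ on $N_x$. Neither $N_x$ nor $\bar g$ depends on the choice of equations. For $I=\{i_1<\cdots<i_p\}$, we put
$$
\{t_I\}:=\{t_{i_1}\}\cdots\{t_{i_p}\}.
$$

The next lemma is a version in several variables of the classical combination of residue and specialization in \cite[Section 2]{Milnor}.

\begin{lemm}
\label{lemm:exp}
Every $\alpha\in M(\cO^\circ)$ has an expansion
\begin{equation}
\label{eqn:exp}
\alpha=\sum_{I\subseteq\{1,\ldots,r\}}\{t_I\}\alpha_I,\qquad\alpha_I\in M(\cO).
\end{equation}
The values $\alpha_I(x)\in M(\kappa(x))$ are determined by $\alpha$ and $t_1,\ldots,t_r$. The {\em initial class}
$$
\alpha_x:=\sum_I\{t_I\}\alpha_I(x)\in M(N_x)
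$$
depends only on $\alpha$.
\end{lemm}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $\cO_1:=\cO/(t_1)$. In characteristic zero, $\cO$ is isomorphic over $k$ to the henselization at the origin of a polynomial ring over $\kappa(x)$, with $t_1$ among the variables. Thus $\cO\to\cO_1$ has a section, and $M(\cO)\to M(\cO_1)$ is surjective. By induction,
$$
\res_{t_1=0}\alpha=\sum_{I\not\ni1}\{t_I\}\beta_I,\qquad\beta_I\in M(\cO_1).
$$
Choose lifts $\tilde\beta_I\in M(\cO)$. By {\bf (M2)}, the class $\alpha-\{t_1\}\sum_I\{t_I\}\tilde\beta_I$ belongs to $M(\cO[1/t_2\cdots t_r])$, and so has an expansion. This proves \eqref{eqn:exp}.

Now write any expansion as $\alpha'+\{t_1\}\alpha''$, where $\alpha'$ and $\alpha''$ are expansions in $t_2,\ldots,t_r$. Then
$$
\alpha''|_{t_1=0}=\res_{t_1=0}\alpha,\qquad\alpha'|_{t_1=0}=\res_{t_1=0}(\{-t_1\}\alpha),
$$
and the values $\alpha_I(x)$ are determined, by induction.

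Finally, by \eqref{eqn:sym}, the homomorphism $\alpha\mapsto\alpha_x$ satisfies
\begin{equation}
\label{eqn:rules}
\alpha_x=\alpha(x)\ \text{ for }\alpha\in M(\cO),\qquad(\{g\}\beta)_x=\{\bar g\}\beta_x\ \text{ for }\beta\in M(\cO^\circ),
\end{equation}
where $g$ is any unit of $\cO^\circ$. These rules characterize it, and they involve no choices.
\end{proof}

A morphism of snc pairs $f$, with $f(x')=x$, induces a morphism
$$
f_{x'}:N_{x'}\to N_x,\qquad f_{x'}^*\bar g=\overline{f^*g}.
$$
Pulling back \eqref{eqn:exp} and applying \eqref{eqn:rules} at $x'$, we obtain
\begin{equation}
\label{eqn:funct}
(f^*\alpha)_{x'}=f_{x'}^*\,\alpha_x.
\end{equation}

\subsection*{Residues}
We call $x$ a {\em stratum} if $r(x)=\dim\cO_{X,x}$. Thus strata are the generic points of intersections of components of $D$, including the generic point of $X$. For a stratum $x$ and $\alpha\in M(X\setminus D)$, put
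$$
\res_x\alpha:=\alpha_{\{1,\ldots,r\}}(x)\in M(\kappa(x)).
$$
This is the iterated residue along $t_1=0,\ldots,t_r=0$, both of $\alpha$ and of $\alpha_x$. A reordering of the components multiplies it by the sign of the permutation.

Let $Z$ be the closure of a stratum $z$, and $D_Z$ the trace on $Z$ of the components of $D$ not containing $Z$. The strata of $(Z,D_Z)$ are the strata $w$ of $(X,D)$ lying on $Z$. By {\bf (M2)},
\begin{equation}
\label{eqn:trans}
\res_z\alpha\in M(Z\setminus D_Z),\qquad\res_w(\res_z\alpha)=\pm\res_w\alpha.
\end{equation}

\section{Sums over strata}
\label{sect:strata}

Fix a projective snc pair $(X_0,D_0)$. A {\em modification} is a projective snc pair with a birational morphism to $(X_0,D_0)$. A {\em germ} is a stratum $x$ of an snc pair $(X,D)$, not necessarily projective, with a birational morphism to $(X_0,D_0)$. Germs are considered up to shrinking $X$ around $x$.

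Let $x$ be a germ, with local equations $t_1,\ldots,t_r$, and let $J\subseteq\{1,\ldots,r\}$ be nonempty. Blow up the ideal $(t_j)_{j\in J}$ and take the preimage of $D$ as boundary. The fiber over $x$ is $\bP^{|J|-1}_{\kappa(x)}$, and the strata over $x$ are the generic points
$$
x_I,\qquad\emptyset\ne I\subseteq J,
$$
of its coordinate subspaces. For any $i\in I$, the field $\kappa(x_I)$ is purely transcendental over $\kappa(x)$, with generators
\begin{equation}
\label{eqn:s}
t_j/t_i,\qquad j\in I\setminus\{i\},
\end{equation}
and the local equations of the boundary at $x_I$ are
\begin{equation}
\label{eqn:t}
t_i,\qquad t_j/t_i\quad(j\in J\setminus I),\qquad t_j\quad(j\notin J).
\end{equation}
Together, \eqref{eqn:s} and \eqref{eqn:t} form a basis of the lattice of monomials in $t_1,\ldots,t_r$. Thus $N_{x_I}\to N_x$ identifies the function fields. Moreover, $r(x_I)=r-|I|+1$, so that
\begin{equation}
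\label{eqn:euler}
\sum_{\emptyset\ne I\subseteq J}(-1)^{r(x_I)}=(-1)^{r(x)}.
\end{equation}

A function $\varphi$ on germs, with values in an abelian group, is {\em additive} if it satisfies the following conditions, modeled on the relations in \cite{BnG}:
\begin{itemize}
\item[{\bf (A1)}] $\varphi(x)=0$ if $x$ lies on a component of $D$ that is not contained in the preimage of $D_0$;
\item[{\bf (A2)}] $\varphi(x)=\sum_{\emptyset\ne I\subseteq J}\varphi(x_I)$, for all $x$ and $J$.
\end{itemize}

An {\em elementary blowup} of $(X,D)$ is a blowup along a smooth center having normal crossings with $D$. The new boundary is the preimage of the union of $D$ and the center. We need two results.
\begin{itemize}
\item {\em Principalization} \cite[Chapter 3]{Kol}: given a dense open $U\subseteq X\setminus D$, there is a sequence of elementary blowups, with centers outside $U$, after which the boundary is the complement of $U$.
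\item {\em Weak factorization} \cite{AKMW}, \cite{Wlo}: two projective snc pairs with the same open part $U$ are connected by a chain of elementary blowups and their inverses, with centers outside $U$, in which every variety has a projective birational morphism, identical on $U$, to one of the two ends.
\end{itemize}

\begin{prop}
\label{prop:add}
If $\varphi$ is additive, then the sum of $\varphi(x)$ over the strata of a modification does not depend on the modification.
\end{prop}

\begin{proof}
Let $(X,D)$ be an snc pair, birational over $(X_0,D_0)$, and let $D^-\subseteq D$ be the preimage of $D_0$. The strata of $(X,D^-)$ are exactly those strata of $(X,D)$ that lie on no further component of $D$. By {\bf (A1)}, the strata with $\varphi(x)\ne0$, and the values at these, are the same for $D$ and $D^-$. We are therefore free to enlarge the boundary.

Consider an elementary blowup $X'\to X$ and a point $y$ of its center. We claim that the sum of $\varphi$ over the strata above $y$ equals $\varphi(y)$ if $y$ is a stratum, and $0$ otherwise. Choose regular parameters $t_1,\ldots,t_d$ at $y$ such that the components of $D$ through $y$ are defined by some of the $t_i$, and the center by $(t_j)_{j\in J}$. Shrink $X$ around $y$, enlarge $D$ to $\{t_1\cdots t_d=0\}$, and enlarge the boundary of $X'$ to its preimage. Neither side of the claim changes. Now $y$ is a stratum, and the claim is {\bf (A2)}. Summing over $y$, we see that elementary blowups preserve the sum.

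Given a modification $(X,D)$, choose a common dense open subset $U$ of $X\setminus D$ and $X_0\setminus D_0$. Apply principalization to both pairs, and weak factorization to the results. This connects $(X,D)$ and $(X_0,D_0)$ by elementary blowups and their inverses, and all pairs in the chain are modifications.
\end{proof}

\section{Burnside groups}
\label{sect:burn}

\subsection*{Definitions}
Let
$$
\cB=\cB(k,M)=\bigoplus_{n,q}\cB_{n,q}(k,M)
$$
be the free abelian group on $k$-isomorphism classes $[K,\alpha]$, where $K$ is a function field of transcendence degree $n$ and $\alpha\in M_q(K)$. The {\em Burnside group}
$$
\Burn=\Burn(k,M)=\bigoplus_{n,q}\Burn_{n,q}(k,M)
$$
is the quotient of $\cB$ by the relations
\begin{itemize}
\item[{\bf (V)}] vanishing: $[K,0]=0$, in every degree;
\item[{\bf (T)}] truncation: for all $\gamma\in M_q(K)$ and $\beta\in M_{q-1}(K)$,
$$
[K(t),\gamma+\{t\}\beta]=[K(t),\{t\}\beta].
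$$
\end{itemize}
These relations only identify generators with each other or with zero, so that $\Burn$ is again free. The pairs with $\alpha\ne0$ and $K$ not ruled form part of a basis.

\subsection*{Operators}
We define endomorphisms of $\cB$ by
$$
\eps[K,\alpha]=[K,-\alpha],\quad\TT[K,\alpha]=[K(t),\{t\}\alpha],\quad\LL[K,\alpha]=[K(t),\alpha].
$$
The substitution $t\mapsto1/t$ shows that
$$
\eps\TT=\TT\eps=\TT.
$$
By \eqref{eqn:sym}, these operators descend to $\Burn$, where $\LL=0$. Applying {\bf (T)} to one variable at a time, we find that, for $\beta_B\in M(K)$,
\begin{equation}
\label{eqn:top}
\Big[K(s_1,\ldots,s_p),\sum_{B\subseteq\{1,\ldots,p\}}\{s_B\}\beta_B\Big]=\TT^p[K,\beta_{\{1,\ldots,p\}}]\quad\text{in }\Burn.
\end{equation}

\subsection*{Products}
We call $M$ {\em multiplicative} if the $M(U)$ are graded-commutative rings, functorially in $U$, and $\{u\}$ is left multiplication by $\{u\}1$. This holds for logarithmic forms and for Milnor $K$-theory, also modulo $m$. In this case we put
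$$
[K,\alpha]\cdot[K',\alpha']:=\sum_L[L,\alpha\alpha'],
$$
where $L$ runs over the function fields of the components of $\Spec(K\otimes_kK')$. The relations {\bf (V)} and {\bf (T)} span a two-sided ideal, so that both $\cB$ and $\Burn$ are rings. We have $\TT(ab)=(\TT a)b=a(\TT b)$.

\subsection*{Models}
A {\em model} of $(K,\alpha)$ is a projective snc pair $(X,D)$ with $k(X)=K$ and $\alpha\in M(X\setminus D)$. By resolution of singularities, models exist, and any two have a common modification. We put
\begin{equation}
\label{eqn:partial}
\partial(X,D,\alpha):=\sum_{r(x)\ge1}(-1)^{r(x)-1}\,\TT^{r(x)-1}[\kappa(x),\res_x\alpha]\in\cB,
\end{equation}
where the sum is over strata. The sign of $\res_x\alpha$ is ambiguous only when $r(x)\ge2$, and then it is absorbed by $\TT$.

This element of $\cB$ depends on the model, even if $D$ is required to be exactly the polar divisor. For example, take $\alpha=\dlog u+\dlog v$ on $\bP^1\times\bP^1$. The blowup of the origin changes \eqref{eqn:partial} by
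$$
[k(t),2]-[k(t),0].
$$

\section{The residue complex}
\label{sect:struct}

We now determine exactly how \eqref{eqn:partial} depends on the model, and establish the properties of the resulting invariant.

\begin{theo}
\label{thm:main}
Let $M$ be a cycle module or the functor of logarithmic forms.
\begin{enumerate}
\item The kernel of $\cB\to\Burn$ is equal to the subgroup generated by the differences
$$
\partial(X,D,\alpha)-\partial(X',D',\alpha),
$$
where $(X,D)$ and $(X',D')$ are models of the same pair $(K,\alpha)$.
\item Formula \eqref{eqn:partial} defines homomorphisms
$$
\partial:\Burn_{n,q}(k,M)\to\Burn_{n-1,q-1}(k,M),\qquad\partial\circ\partial=0.
$$
\item If $M$ is multiplicative, then for $a\in\Burn_{n,q}$ and $b\in\Burn$,
$$
\partial(ab)=\partial a\cdot b+\eps^q\,a\cdot\partial b-\TT(\partial a\cdot\partial b).
$$
\end{enumerate}
\end{theo}

\begin{proof}
Let $\mathcal N\subseteq\cB$ be the subgroup generated by the differences.

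\smallskip\noindent
{\em The relations suffice.} Fix a model $(X_0,D_0)$ of $(K,\alpha)$. For a germ $x$ with $r=r(x)\ge1$, put
$$
\psi(x):=\TT^{r-1}[\kappa(x),\res_x\alpha]\in\Burn,\qquad\varphi(x):=(-1)^{r-1}\psi(x),
$$
and put $\varphi(x):=0$ if $r=0$. By Proposition~\ref{prop:add}, it is enough to show that $\varphi$ is additive.

If the component $t_i=0$ is not in the preimage of $D_0$, then $\alpha$ has an expansion at $x$ without $\{t_i\}$. Hence $\res_x\alpha=0$, and {\bf (V)} gives {\bf (A1)}.

Condition {\bf (A2)} is trivial for $r=1$. For $r\ge2$, denote the monomials \eqref{eqn:s} by $s_1,\ldots,s_p$ and the monomials \eqref{eqn:t} by $t'_1,\ldots,t'_{r-p}$. Using \eqref{eqn:sym}, we rewrite
$$
\alpha_x=\sum_{A,B}\{t'_A\}\{s_B\}\beta_{A,B},\qquad\beta_{A,B}\in M(\kappa(x)).
$$
The change of basis has determinant $\pm1$, so that the coefficient of the product of all $r$ symbols is $\pm\res_x\alpha$. By \eqref{eqn:funct},
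$$
\res_{x_I}\alpha=\sum_B\{s_B\}\beta_{\{1,\ldots,r-p\},B}.
$$
Now \eqref{eqn:top} yields
$$
\psi(x_I)=\TT^{r-p-1}\TT^p[\kappa(x),\pm\res_x\alpha]=\psi(x),
$$
and {\bf (A2)} follows from \eqref{eqn:euler}. Thus $\mathcal N$ maps to zero in $\Burn$, and we have a homomorphism $\partial:\cB\to\Burn$.

\smallskip\noindent
{\em The relations are necessary.} Let $Y$ be a smooth projective variety with function field $K$. Comparing the boundaries $Y\times\{0\}$ and $\emptyset$ on $Y\times\bP^1$, for $\alpha=0$, we get $[K,0]\in\mathcal N$. Next, put
$$
\theta(K,\gamma,\beta):=[K(t),\gamma+\{t\}\beta]-\TT[K,\beta]\in\cB.
$$
This does not depend on the sign of $\beta$. We show by induction on $\dim Y$ that
\begin{equation}
\label{eqn:theta}
\TT^m\theta(K,\gamma,\beta)\in\mathcal N,\qquad\text{for all }m\ge0.
\end{equation}
We may assume that $Y$ carries a boundary making it a model of both $\gamma$ and $\beta$. Consider
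$$
X=Y\times(\bP^1)^m\times\bP^1\times\bP^1,\qquad\alpha=\{u\}\{s_1\}\cdots\{s_m\}(\gamma+\{v\}\beta),
$$
where $s_1,\ldots,s_m,u,v$ are the coordinates on the projective lines, each with boundary $\{0,\infty\}$. Blow up $\{u=v=0\}$.

A stratum $x$ in the center is given by a stratum $z$ of $Y$ and a torus orbit in $(\bP^1)^m$. Let $r$ and $c$ be their codimensions. The contribution of $x$ to \eqref{eqn:partial} is
$$
(-1)^{r+c+1}\TT^{r+m+1}[\kappa(z),\res_z\beta].
$$
It is replaced by three strata, two of which have the same contribution as $x$. The third is the generic point of the exceptional line over $x$, with coordinate $t=-v/u$. Since $\{u\}\{v\}=\{u\}\{t\}$, it contributes
$$
(-1)^{r+c}\TT^{r+m}[\kappa(z)(t),\res_z\gamma\pm\{t\}\res_z\beta].
$$
An overall sign in the residue arises only if $r+c\ge1$, and is then absorbed by $\TT^{r+m}$. The sum of $(-1)^c$ over all orbits is $(-1)^m$. Therefore
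$$
\sum_z(-1)^{r(z)}\,\TT^{r(z)+m}\,\theta(\kappa(z),\res_z\gamma,\res_z\beta)\in\mathcal N.
$$
The terms with $r(z)\ge1$ lie in $\mathcal N$ by induction, and the remaining term is the one in \eqref{eqn:theta}. This proves (1).

\smallskip\noindent
{\em Descent to $\Burn$.} Clearly, $\partial[K,0]=0$. Let $(X,D)$ be a model of both $\gamma$ and $\beta$, and put $b=[K,\beta]$. We compute the residue of $\gamma+\{t\}\beta$ on $X\times\bP^1$. By {\bf (T)}, the generic points of $z\times\bP^1$, for strata $z$ with $r(z)\ge1$, contribute $\TT\partial b$. The points $(z,0)$ and $(z,\infty)$ contribute $(1+\eps)b$ for $r(z)=0$, and a total of $-2\TT\partial b$ for $r(z)\ge1$. The result does not involve $\gamma$. Hence $\partial$ is defined on $\Burn$, where it commutes with $\eps$ and satisfies
$$
\partial\TT=1+\eps-\TT\partial.
$$
It follows that $\partial\TT^2=\TT^2\partial$, and that, for $r\ge1$,
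\begin{equation}
\label{eqn:dT}
(-1)^{r-1}\partial\TT^{r-1}=
\begin{cases}
\TT^{r-1}\partial&\text{if $r$ is odd},\\
\TT^{r-1}\partial-(1+\eps)\TT^{r-2}&\text{if $r$ is even}.
\end{cases}
\end{equation}

\smallskip\noindent
{\em The square of $\partial$.} Write $[z]$ for $[\kappa(z),\res_z\alpha]$. By \eqref{eqn:dT},
$$
\partial\partial[K,\alpha]=\sum_{r(z)\ge1}\TT^{r(z)-1}\partial[z]-\sum_{r(w)\ge2\text{ even}}(1+\eps)\TT^{r(w)-2}[w].
$$
We expand $\partial[z]$ using \eqref{eqn:trans}, and collect the terms belonging to a stratum $w$ with $s:=r(w)\ge2$. The strata $z$ that contribute correspond to the nonempty proper subsets of the set of components through $w$. For $s=2$ there are two of them. They give opposite residues, so that the total is
$$
[w]+\eps[w]-(1+\eps)[w]=0.
$$
For $s\ge3$ the signs of residues are absorbed by $\TT$, and the coefficient of $\TT^{s-2}[w]$ is
$$
\sum_{r=1}^{s-1}(-1)^{s-r-1}\binom sr-\big(1+(-1)^s\big)=0.
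$$
This proves (2).

\smallskip\noindent
{\em Products.} Let $a=[K,\alpha]$ and $b=[K',\alpha']$. We compute on the components of a product of models. The strata over a pair of strata $(x,x')$ are the generic points of $\Spec(\kappa(x)\otimes_k\kappa(x'))$, and have codimension $r(x)+r(x')$. Multiplying the expansions \eqref{eqn:exp}, we see that the residue of $\alpha\alpha'$ there is $\pm\res_x\alpha\cdot\res_{x'}\alpha'$. The sign matters only in codimension one, where it is $1$ if $r(x)=1$ and $(-1)^q$ if $r(x')=1$. The terms with $r(x')=0$, those with $r(x)=0$, and the remaining ones give the three summands in (3).
\end{proof}

\subsection*{Duality}
Keeping the whole initial class, we obtain an invariant in the larger quotient $\cB/\LL\cB$. It is an analog of the dualities on Grothendieck rings of varieties in \cite{Bittner} and \cite{Burke}. For volume forms, the operator $1-\TT\partial$ appears in \cite{CKT}.

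\begin{theo}
\label{thm:dual}
The sum over all strata of a model,
$$
\DD[K,\alpha]:=\sum_x(-1)^{r(x)}[k(N_x),\alpha_x],
$$
defines an involution of $\cB/\LL\cB$, which induces $1-\TT\partial$ on $\Burn$. If $M$ is multiplicative, then $\DD$ is a ring automorphism.
\end{theo}

\begin{proof}
The summand is an additive function of $x$, modulo $\LL\cB$. Indeed, in the situation of {\bf (A1)}, the class $\alpha_x$ does not involve one of the variables, and {\bf (A2)} follows from \eqref{eqn:funct} and \eqref{eqn:euler}. Thus the sum is independent of the model. The model $(X\times\bP^1,D\times\bP^1)$ shows that $\DD$ vanishes on $\LL\cB$, and products of models show that it is multiplicative. The comparison with $1-\TT\partial$ is \eqref{eqn:top}.

It remains to compute $\DD[k(N_z),\alpha_z]$, for a stratum $z$ with closure $Z$, lying on the components $D_1,\ldots,D_r$. Let $P\to Z$ be the fiber product of the $\bP^1$-bundles compactifying the line bundles $\cO(D_i)|_Z$. As boundary, we take the zero and infinity divisors and the preimage of $D_Z$. Then $k(P)=k(N_z)$.

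Let $y\in Z$. An expansion \eqref{eqn:exp} at $y$ holds on an \'etale neighborhood with the same residue field. By \eqref{eqn:rules} and \eqref{eqn:funct}, over this neighborhood we have
\begin{equation}
\label{eqn:loc}
\alpha_z=\sum_I\{t_I\}\,\alpha_I|_Z,
\end{equation}
where $t_1,\ldots,t_r$ are now fiber coordinates, and the other $t_i$ are restricted to $Z$. Letting $y$ vary, we see that $P$ is a model of $\alpha_z$. When $y$ is a stratum $w$, formula \eqref{eqn:loc} shows that every stratum $w'$ of $P$ above $w$ satisfies
$$
[k(N_{w'}),(\alpha_z)_{w'}]=[k(N_w),\alpha_w].
$$
These $w'$ correspond to the torus orbits in $(\bP^1)^r$, so that the sum of the $(-1)^{r(w')}$ is $(-1)^{r(w)-r}(-1)^r$. Hence
$$
\DD[k(N_z),\alpha_z]=\sum_{w\in Z}(-1)^{r(w)}[k(N_w),\alpha_w].
$$
In $\DD\DD[K,\alpha]$, the stratum $w$ therefore has coefficient $(-1)^{r(w)}\sum_z(-1)^{r(z)}$, where $z$ runs over the strata whose closure contains $w$. These form a Boolean lattice of rank $r(w)$, and only the generic point of $X$ survives.
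\end{proof}

\section{Specialization}
\label{sect:spec}

Let $C$ be a smooth projective curve over $k$, with function field $K$, and let $o\in C(k)$. Fix a uniformizer $\pi$ of $\mathfrak o:=\cO_{C,o}$. We work in this geometric setting, in which the axioms of cycle modules apply. In $\cB(K,M)$, isomorphisms and differential forms are taken over $K$.

\subsection*{Vertical strata}
Let $(X_0,D_0)$ be a projective snc pair with a dominant morphism to $C$, such that $D_0$ contains the fiber over $o$. At a germ $x$ above $o$, we have
$$
\pi=ut_1^{m_1}\cdots t_r^{m_r},
$$
where $u$ is a unit, all $m_i\ge0$, and some $m_i>0$. We put
$$
S_x:=\{\bar\pi=1\}\subset N_x,
$$
and call $x$ {\em vertical} if all $m_i>0$. The scheme $S_x$ is smooth over $\kappa(x)$, and its geometric components are cosets of a subtorus of codimension one.

In the notation of Section~\ref{sect:strata}, $S_{x_I}$ is the generic fiber of the map $S_x\to\bG_m^{|I|-1}$ given by \eqref{eqn:s}. These monomials have total degree zero, while $\bar\pi$ has positive total degree. They thus remain independent on each component of $S_x$, and
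\begin{equation}
\label{eqn:S}
S_{x_I}\to S_x
\end{equation}
induces a bijection on components and isomorphisms of their function fields.

\begin{lemm}
\label{lemm:vol}
Let $A$ be a functor from function fields over $k$ to sets. Suppose that, for every germ $x$ above $o$, we are given a family $a_x$ of elements of $A(F)$, where $F$ runs over the function fields of the components of $S_x$. Suppose that these families are compatible with \eqref{eqn:S}. Then
$$
\sum_{x\text{ vertical}}(-1)^{r(x)-1}[S_x,a_x]
$$
is the same for all modifications. Here $[S_x,a_x]$ is the sum over the components, in the free abelian group on isomorphism classes of pairs $(F,a)$, with $a\in A(F)$.
\end{lemm}

\begin{proof}
Extend the summand by zero to the other germs. Condition {\bf (A1)} holds, since $D_0$ contains the fiber. In {\bf (A2)} we may assume that $x$ lies above $o$, and then all $[S_{x_I},a_{x_I}]$ are equal to $[S_x,a_x]$. If $x$ is vertical, then so are all $x_I$, and we apply \eqref{eqn:euler}.

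Otherwise, $J_0:=\{i\mid m_i=0\}$ is nonempty. The multiplicities at $x_I$ are $\sum_{j\in J}m_j$ and the $m_j$ with $j\notin I$. Thus $x_I$ is vertical if and only if $J_0\subseteq I$ and $J_0\ne J$. If there is such an $I$, then
$$
\sum_{J_0\subseteq I\subseteq J}(-1)^{|I|}=0.
$$
We conclude by Proposition~\ref{prop:add}.
\end{proof}

\subsection*{Classes on the strata}
Let $[L,\alpha]\in\cB_{n,q}(K,M)$. A {\em model over $C$} is a projective snc pair $(X,D)$, with $k(X)=L$, such that $X\to C$ is a morphism, $X_o\subseteq D$, and
\begin{itemize}
\item $\alpha\in M(X\setminus D)$, for a cycle module,
\item $\alpha$ is regular on the generic fiber of $X\setminus D$, for forms.
\end{itemize}
Again, models exist, and any two have a common modification. For a cycle module, we put
$$
\alpha^\pi_x:=\alpha_x|_{S_x}.
$$

A relative form has to be normalized first. The section $\dlog\pi$ of $\Omega^1_X(\log D)$ vanishes at no point of $X_o$. Hence
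$$
\cW^q:=\Omega^q_X(\log D)\big/\dlog\pi\wedge\Omega^{q-1}_X(\log D)
$$
is locally free on $X_{\mathfrak o}$, and $\alpha$ is a section of it on the generic fiber. Let $e\ge0$ be the least integer such that $\pi^e\alpha$ is a section on $X_{\mathfrak o}$. This integer does not change under a modification. Indeed, sections pull back to sections. Conversely, the condition can be tested at the generic points of $X_o$, over which the modification is an isomorphism of pairs.

At a germ $x$ above $o$, lift $\pi^e\alpha$ to the stalk of $\Omega^q_X(\log D)$, and map the lift to a form on $N_x$ by
$$
f\mapsto f(x),\qquad df\mapsto d(f(x)),\qquad\dlog t_i\mapsto\dlog t_i.
$$
These rules respect the defining relations $dt_i=t_i\dlog t_i$. Let $\alpha^\pi_x$ be the restriction of the result to $S_x$. It is independent of the lift, since $\dlog\bar\pi$ vanishes on $S_x$, and it is compatible with morphisms of pairs.

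For a stratum $x$ of a model, the form $\alpha_x^\pi$ is logarithmic. To see this, let $v$ be a divisorial valuation over $k$ of the function field of a component of $S_x$. Its restriction to $\kappa(x)$ has a center $y$ in the closure of $x$. A lift of $\pi^e\alpha$ at $y$ is a sum of terms
$$
f\,\dlog g_1\wedge\cdots\wedge\dlog g_q,
$$
with $f\in\cO_{X,y}$ and with the $g_i$ invertible outside $D$ near $y$. Thus $\alpha^\pi_x$ is a sum of terms $f(x)\dlog\bar g_1\wedge\cdots\wedge\dlog\bar g_q$ with $v(f(x))\ge0$, as required.

\begin{theo}
\label{thm:spec}
The formula
$$
\rho[L,\alpha]:=\sum_{x\text{ vertical}}(-1)^{r(x)-1}[S_x,\alpha_x^\pi]
$$
is independent of the model over $C$, and defines a homomorphism
$$
\rho=\rho_\pi:\cB_{n,q}(K,M)\to\cB_{n,q}(k,M).
$$
\end{theo}

\begin{proof}
The function fields of the components of $S_x$ have transcendence degree $n$ over $k$. The classes $\alpha^\pi_x$ are compatible with \eqref{eqn:S}, by \eqref{eqn:funct}, respectively, by construction. We apply Lemma~\ref{lemm:vol}, with $A=M_q$ for a cycle module and $A(F)=\Omega^q_{F/k}$ for forms. In the latter case, we have just shown that the sum lies in the subgroup generated by logarithmic forms.
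\end{proof}

We say that $(L,\alpha)$ has {\em good reduction} $(X_o,\alpha_o)$ if it has a model with smooth irreducible scheme-theoretic fiber $X_o$, such that $\res_{X_o}\alpha=0$ for a cycle module, respectively, $e=0$ for forms. Here $\alpha_o$ is the restriction of $\alpha$ to the generic point of $X_o$. Ramification along the other components of $D$ is allowed.

\begin{coro}
\label{coro:good}
Let $(L,\alpha)$ and $(L',\alpha')$ be isomorphic over $K$, with good reductions $(X_o,\alpha_o)$ and $(X'_o,\alpha'_o)$. Then there is a birational map
$$
\phi_o:X_o\dashrightarrow X_o',\qquad\phi_o^*\alpha'_o=\alpha_o.
$$
\end{coro}

\begin{proof}
The only vertical stratum is the generic point of the fiber. Thus $[k(X_o),\alpha_o]=[k(X'_o),\alpha'_o]$ in a free abelian group.
\end{proof}

\section{Examples and applications}
\label{sect:exam}

\subsection{Volume forms and symplectic forms}
For logarithmic forms with $q=n$, the class $\gamma$ in {\bf (T)} is an $n$-form in dimension $n-1$, and vanishes. Hence $\Burn_{n,n}$ is the group of \cite{CKT}, modulo the direct summand spanned by the zero forms. The residues agree up to the factor $\eps^{n-1}$, since $\dlog t$ is written on the right in \cite{CKT}.

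For $q=2$, relation {\bf (T)} kills the invariant forms on tori of dimension at least three. On the other hand, all generators of $\LL\cB$ are degenerate forms. Thus the birational types of generically symplectic logarithmic forms stay linearly independent in $\cB/\LL\cB$, where Theorem~\ref{thm:dual} applies.

\subsection{Homology}
The complex of Theorem~\ref{thm:main} recovers the coefficients, although no additivity in $\alpha$ has been imposed. A related complex, built from wedge products of rational functions and linear by definition, was compared with higher Chow groups in \cite{Bol}.

\begin{prop}
\label{prop:H0}
Corestriction, respectively, the trace, induces an isomorphism
$$
\Burn_{0,q}(k,M)/\partial\,\Burn_{1,q+1}(k,M)\simeq M_q(k).
$$
If $M$ is multiplicative, then the homology of $(\Burn,\partial)$ is an $M(k)$-module. In particular, for logarithmic forms all homology groups are $k$-vector spaces.
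\end{prop}

\begin{proof}
We use two facts: the corestrictions of the residues of a class on a smooth projective curve add up to zero, and any finitely supported family of residues at closed points of $\bA^1$ comes from $M(k(t))$. See \cite[Proposition 2.2]{Rost}; for forms, these are the residue theorem and partial fractions.

By the first fact, the map is well defined. Given $[F,\alpha]$ with $F/k$ finite, realize $F$ as the residue field of a point of $\bA^1$, and choose a class whose only residue on $\bA^1$ is $\alpha$, at this point. In the cokernel of $\partial$, we get
$$
[F,\alpha]+[k,-\cores_{F/k}\alpha]=0.
$$
In particular, $[k,-\alpha]=-[k,\alpha]$ for $\alpha\in M_q(k)$. For $\alpha,\beta\in M_q(k)$, the class $\{t\}\alpha+\{t-1\}\beta$ gives
$$
[k,\alpha]+[k,\beta]+[k,-\alpha-\beta]=0.
$$
Thus $\alpha\mapsto[k,\alpha]$ is an inverse homomorphism.

By Theorem~\ref{thm:main}(3), multiplication by $\Burn_{0,*}$ preserves cycles and boundaries, and $\partial a\cdot b=\partial(ab)$ for every cycle $b$. The action on homology therefore factors through $M(k)$.
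\end{proof}

\begin{prob}
Compute the homology of $(\Burn(k,M),\partial)$ in dimensions $n\ge1$.
\end{prob}

\subsection{Invariants of birational maps}
The remaining ingredient of \cite{CKT}, which goes back to \cite{LS}, extends without change. Let $\phi:X\dashrightarrow X'$ be a birational map of smooth projective varieties, with $\phi^*\alpha'=\alpha$. Put
$$
\mathbf c(\phi):=\sum_{E'}[k(E'),\res_{E'}\alpha']-\sum_E[k(E),\res_E\alpha]\in\cB_{n-1,q-1}(k,M),
$$
where $E'$ and $E$ run over the prime divisors contracted by $\phi^{-1}$ and by $\phi$. Each divisorial valuation is counted with the difference of the indicators of its being a divisor on $X'$ and on $X$. Hence $\mathbf c$ is additive under composition.

\subsection{Limits of birational maps}
Let $X$ and $X'$ be smooth projective varieties with dominant morphisms to $C$, whose scheme-theoretic fibers $X_o$ and $X'_o$ are smooth and irreducible. A birational map $\phi:X\dashrightarrow X'$ over $C$ is defined at the generic point of $X_o$, and restricts to a rational map
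$$
\bar\phi:X_o\dashrightarrow X'_o.
$$
This map need not be dominant, see \cite[Example 1.2]{CJS}. By \cite{KT}, the two fibers are nevertheless birational. We show that the birational map can be chosen to be homotopic to $\bar\phi$.

Two $F$-points of a proper scheme are {\em $R$-equivalent} if they are joined by a chain of $F$-morphisms from $\bP^1$. We view rational maps $X_o\dashrightarrow X'_o$ as points of $X'_o$ over $k(X_o)$. Specialization of $R$-equivalence is studied in \cite{Kol-sp}, and its role in {\em stable} birational specialization in \cite{HS}.

\begin{theo}
\label{thm:limit}
There exists a birational map $\phi_o:X_o\dashrightarrow X'_o$ which is $R$-equivalent to $\bar\phi$.
\end{theo}

\begin{proof}
Choose a composition $p:Y\to X$ of blowups along smooth centers such that $p':=\phi\circ p$ is a morphism. For every function field $F$, the map
$$
p_*:Y_o(F)/R\to X_o(F)/R
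$$
is bijective, by the argument of \cite{CTS}. Indeed, the fibers of a single blowup are projective spaces. Thus points lift, and any two lifts are $R$-equivalent. A morphism from $\bP^1_F$ lifts at its generic point, hence everywhere, by properness.

Put $A(F):=X'_o(F)/R$ and
$$
\lambda:=p'_*\circ p_*^{-1}:X_o(F)/R\to A(F).
$$
This map is functorial in $F$. Since $p$ is an isomorphism over the generic point $\eta$ of $X_o$, the class $\lambda(\eta)$ is that of $\bar\phi$.

For a germ $x$ over $(X,X_o)$, lying above $o$, let $a_x$ be obtained by applying $\lambda$ to the image of $x$ in $X_o(\kappa(x))$. For such a germ over $(X',X'_o)$, let $a'_x$ be the class of the image of $x$ in $X'_o(\kappa(x))$. We pull these classes back to the components of $S_x$. Both systems satisfy the hypothesis of Lemma~\ref{lemm:vol}, and they coincide on a common modification that dominates $Y$. Evaluating the first sum on $X$ and the second on $X'$, we obtain
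$$
[k(X_o),\bar\phi]=[k(X_o'),\eta'],
$$
where $\eta'$ is the generic point of $X_o'$. So there is a $k$-isomorphism $k(X'_o)\to k(X_o)$ carrying the class of $\eta'$ to that of $\bar\phi$. This isomorphism defines $\phi_o$.
\end{proof}

Since $M(\bP^1_F)=M(F)$, unramified classes take equal values at $R$-equivalent points. Therefore, one and the same birational map $\phi_o$ satisfies
$$
\phi_o^*=\bar\phi^{\,*}:M(X'_o)\to M(X_o)
$$
for all $M$. This includes regular differential forms, the Brauer group, and unramified cohomology in every degree.

\end{document}
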